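\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Fract}{Fract}

\title{A short proof of the Launois--Lopes--Oppong theorem\\ on derivations of quantum nilpotent algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Launois, Lopes and Oppong determined the derivations of a uniparameter quantum nilpotent algebra that has no central generator and satisfies a hypothesis on the centre. We give a short proof of their theorem. Its only input is the Goodearl--Yakimov construction needed to state it. The same argument determines the derivations of every quantum nilpotent algebra, in any characteristic, with no assumption on the parameters or on the centre.
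\end{abstract}

\section{Introduction}

\paragraph{Known results.}
Derivations were computed for quantum affine spaces by Alev and Chamarie \cite{AC}, for quantum tori by Osborn and Passman \cite{OP}, for square quantum matrices by Launois and Lenagan \cite{LL}, and for $U_q^+(\mathfrak g)$ in types $A_3$ and $B_2$ in \cite{LLo,BL}. The most general result is that of Launois, Lopes and Oppong \cite[Theorem 5.8 and Corollary 5.9]{LLO}, stated below as Theorem~\ref{A}. It covers $U_q^+(\mathfrak g)$ for all simple $\mathfrak g$ of rank at least $2$, but not quantum matrices. To our knowledge, the proof in \cite{LLO} is the only one so far. The Poisson analogue \cite{LLO2} follows the same plan under a stronger hypothesis.

\paragraph{What is new.}
We prove Theorem~\ref{A} in full in Sections~\ref{lemmas} and~\ref{mainproof}, using no result of \cite{LLO}. We keep their outline: write a derivation as $\ad_v+\theta$ in a larger algebra, show that $v$ has no denominators, and identify $\theta$. Each of these stages becomes simpler.
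\begin{itemize}
\item We work directly in the quantum torus. This removes the intermediate localization, the computation of its centre and of its derivations, and the separate treatment of the ``pivot'' variables \cite[Section 2, Proposition 4.3, Corollary 5.4]{LLO}. We do not need to know that subsets of the cluster generate Ore sets.
\item The parity and Vandermonde argument \cite[Lemmas 5.1 and 5.2]{LLO} is replaced by an eigenspace decomposition and the remark that a monomial commutes with itself.
\item The unique factorization argument and the three-case induction \cite[Propositions 3.5 and 5.6]{LLO} are replaced by the inspection of one exponent of one monomial. This is possible because there is at most one central monomial of each weight.
\end{itemize}
The hypothesis on the centre enters only in the last lines of the proof. With little extra work we can therefore drop all the hypotheses (Theorem~\ref{B}), a result that appears to be new. The case of $U_q^+(\mathfrak g)$ then follows without Caldero's description of its centre, on which \cite[Section 6 and Appendix B]{LLO} rely.

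Three known ingredients are reproved here. Lemma~\ref{denom}(a) is a form of \cite[Theorem 3.6]{LLO} and rests on the same coprimality idea (see also \cite[Chapter 7]{GY3}). Lemma~\ref{centre}(b) is \cite[Proposition 2.11]{GY2}. Step~1 of Proposition~\ref{key} is the computation of Osborn and Passman \cite{OP}.

\section{Setting and statements}

Let $\K$ be a field and let
\[
R=\K[x_1][x_2;\sigma_2,\delta_2]\cdots[x_N;\sigma_N,\delta_N]
\]
be an iterated Ore extension. Let $R_k$ be the subalgebra generated by $x_1,\dots,x_k$, so that $x_kb=\sigma_k(b)x_k+\delta_k(b)$ for $b\in R_{k-1}$. Here $R_0=\K$, $\sigma_1=\mathrm{id}$ and $\delta_1=0$. The algebra $R$ is a \emph{quantum nilpotent algebra} (QNA) if each $\delta_k$ is locally nilpotent and a torus $H$ acts rationally on $R$ by automorphisms so that, for each $k$:
\begin{itemize}
\item $x_k$ is an $H$-eigenvector;
\item some $h_k\in H$ restricts to $\sigma_k$ on $R_{k-1}$ and satisfies $h_k\cdot x_k=q_kx_k$, where $q_k$ is not a root of unity.
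\end{itemize}
Thus $\sigma_k(x_j)=\lambda_{kj}x_j$ for $j<k$, with $\lambda_{kj}\in\K^*$. The QNA is \emph{uniparameter} if all $\lambda_{kj}$ are integer powers of one $q\in\K^*$ that is not a root of unity. Its \emph{rank} is $n=|\{k:\delta_k=0\}|$.

The following results of Goodearl and Yakimov define the objects in Theorem~\ref{A}. Apart from textbook facts on Ore extensions, they are all that our proof uses.
\begin{itemize}
\item[(G1)] \cite[Theorems 5.3 and 5.5]{GY1}. The automorphisms of $R$ for which every $x_k$ is an eigenvector form a subtorus of $(\K^*)^N$ of rank $n$, and $R$ is a QNA for this torus. As in \cite{LLO}, we take $H$ to be this torus.
\item[(G2)] \cite[Theorem 4.3]{GY1}. There are an injective map $p\colon\{k:\delta_k\ne0\}\to\{1,\dots,N\}$ with $p(k)<k$, and elements $c_k\in R_{k-1}$, such that the elements
\begin{equation}\label{y}
y_k=x_k\quad(\delta_k=0),\qquad y_k=y_{p(k)}x_k-c_k\quad(\delta_k\neq0)
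\end{equation}
are $H$-eigenvectors with the following property. Put $s(p(k))=k$. If $j$ is not a value of $p$, put $s(j)=\infty$ and call $j$ \emph{frozen}. Then, for $j\le k<s(j)$, we have $y_jR_k=R_ky_j$, and $R_k/y_jR_k$ is a domain.
\item[(G3)] \cite[Theorem 4.6]{GY1}. The $y_k$ commute with one another up to scalars from the group generated by the $\lambda_{kj}$. The \emph{monomials} $y^m=y_1^{m_1}\cdots y_N^{m_N}$, $m\in\Z^N$, form a basis of a subalgebra $T$ of $\Fract R$, and $R\subseteq T$.
\end{itemize}

Write $\deg_j y^m=m_j$ and $\supp y^m=\{j:m_j\ne0\}$. Conjugation by each $y_i$ is diagonal in the monomial basis, so the centre $Z(T)$ is spanned by the central monomials. Also $Z(R)=R\cap Z(T)$.

The character group $Q\cong\Z^n$ of $H$ grades $R$ and $T$. We write $\wt a$ for the weight of a homogeneous element $a\neq0$. The weights $\wt x_k$ generate $Q$. If $\delta_k(x_j)\ne0$, then $\wt x_k=\wt\delta_k(x_j)-\wt x_j$ lies in the group generated by $\wt x_1,\dots,\wt x_{k-1}$. Hence
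\begin{equation}\label{basis}
\text{the $n$ weights $\wt x_k$ with $\delta_k=0$ form a basis of $Q$.}
\end{equation}
Each additive map $\eta\in\Hom(Q,Z(T))$ defines a derivation $\theta_\eta$ of $T$ by $\theta_\eta(a)=\eta(\wt a)\,a$ for homogeneous $a$. We write $\ad_v(a)=va-av$ and $\HH^1(R)=\Der R/\Inn R$.

\medskip
\noindent\textbf{Hypothesis $(\star)$} \cite[Section 4]{LLO}. There are monomials $z_1,\dots,z_\ell$ with $Z(T)=\K[z_1^{\pm1},\dots,z_\ell^{\pm1}]$, and distinct frozen indices $\pi_1,\dots,\pi_\ell$, such that for every $i$:
\begin{itemize}
\item[(H1)] $z_i$ has no negative exponent;
\item[(H2)] $\deg_{\pi_j}z_i$ is $1$ for $j=i$ and $0$ for $j\ne i$;
\item[(H3)] if $|\supp z_i|\ge2$, then $\supp z_i\setminus\{\pi_i\}\not\subseteq\bigcup_{j\ne i}\supp z_j$.
\end{itemize}

\begin{theorem}[Launois--Lopes--Oppong]\label{A}
Let $R$ be a uniparameter QNA of rank $n$ that satisfies $(\star)$ and in which no $x_i$ is central. Then every derivation of $R$ equals $\ad_v+\theta_\eta$ with $v\in R$ and $\eta\in\Hom(Q,Z(R))$, and both $\ad_v$ and $\eta$ are unique. Hence $\HH^1(R)$ is a free $Z(R)$-module of rank $n$.
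\end{theorem}

In \cite{LLO} the field has characteristic $0$. We do not need this assumption.

To state the general result, call a pair $(j,z)$ \emph{exceptional} if
\begin{itemize}
\item[(E1)] $\delta_j=0$, and $z$ is a central monomial with $\deg_jz=-1$ and $\deg_iz\ge0$ for $i\ne j$;
\item[(E2)] some $\varphi_j\in\Hom(Q,\K)$ has $\varphi_j(\wt x_j)=1$ and $\varphi_j(\wt x_i)=0$ for $i\ne j$.
\end{itemize}
Then $\partial_{j,z}=z\theta_{\varphi_j}$ sends $x_j=y_j$ to $zy_j\in R$ and kills the other $x_i$, so it is a derivation of $R$.

\begin{theorem}\label{B}
For every QNA $R$,
\[
\Der R=\Inn R\ \oplus\ \{\theta_\eta:\eta\in\Hom(Q,Z(R))\}\ \oplus\bigoplus_{(j,z)\ \mathrm{exceptional}}\K\,\partial_{j,z}.
\]
In particular, the decomposition in Theorem~\ref{A} holds if and only if there is no exceptional pair.
\end{theorem}

\section{Two lemmas}\label{lemmas}

In this section $R$ is any QNA. We use two standard facts about Ore extensions. First, $R$ is a free left $R_k$-module on the ordered products of $x_{k+1},\dots,x_N$. Second, if PBW exponents are ordered lexicographically, starting from $x_N$, then leading exponents add under multiplication. So the units of $R$ are scalars, and in any factorization $x_i=ab$ in $R$ one factor is a scalar.

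Define the space of elements with no $y_k$ in the denominator by
\[
U_k=\sum_{m\in\Z^N,\ m_k\ge0}y^mR\ \subseteq\ T .
\]
It is stable under right multiplication by $R$ and under left multiplication by monomials with $\deg_k\ge0$.

\begin{lemma}\label{denom}
\textup{(a)} $\bigcap_kU_k=R$.

\textup{(b)} $y^m\in U_k$ if and only if $m_k\ge0$. Thus a monomial lies in $R$ if and only if it has no negative exponent.
\end{lemma}

\begin{proof}
(a) We first show that, for $t\in T$ and $i\ne k$,
\begin{equation}\label{coprime}
y_it\in R\ \text{ and }\ y_kt\in R\quad\Longrightarrow\quad t\in R .
\end{equation}
By symmetry assume $i<k$. Then $y_i$ is nonzero in the domain $R_k/y_kR_k$, as one sees from degrees in $x_k$. The left $R_k$-module $R/y_kR$ is a direct sum of copies of this domain, so $y_i$ acts injectively on it. Since $y_i(y_kt)\in\K\,y_k(y_it)\subseteq y_kR$, we get $y_kt\in y_kR$. This proves \eqref{coprime}.

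Now suppose that $t\in\bigcap_kU_k$ and $t\notin R$. Left multiplication by some product of the $y_i$ takes $t$ into $R$. Applying the factors one at a time, we may assume that $t\notin R$ but $y_kt\in R$ for some $k$. As $t\in U_k$, some product of the $y_i$ with $i\ne k$ takes $t$ into $R$. Applying these factors one at a time preserves the condition $y_kt\in R$, so we may also assume that $y_it\in R$ for some $i\neq k$. This contradicts \eqref{coprime}.

(b) If $y^m\in U_k$ and $m_k<0$, then left multiplication by a suitable monomial gives $y_k^{-1}\in U_k$. Also $y_k^{-1}\in U_j$ for all $j\ne k$. By (a), $y_k$ is then a unit of $R$, which is false. The converse is clear.
\end{proof}

Put $t_k=y_k$ if $\delta_k=0$, and $t_k=y_{p(k)}^{-1}y_k$ otherwise. Let $T_k$ be the subalgebra generated by $y_1^{\pm1},\dots,y_k^{\pm1}$. By \eqref{y} and induction, $R_k\subseteq T_k$ and
\begin{equation}\label{xtd}
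x_k=t_k+d_k\qquad\text{with } d_k\in T_{k-1}.
\end{equation}
Every monomial occurring in $x_k$ has weight $\wt x_k$, so $h_k$ multiplies both $t_k$ and $d_k$ by $q_k$. Moreover,
\begin{equation}\label{conj}
t_k\,b\,t_k^{-1}=h_k\cdot b\qquad\text{for } b\in T_{k-1}.
\end{equation}
Indeed, for $j<k$ the element $t_ky_j-(h_k\cdot y_j)t_k$ is a scalar multiple of $y_jt_k\notin T_{k-1}$. By \eqref{xtd} it also equals $\delta_k(y_j)-d_ky_j+(h_k\cdot y_j)d_k\in T_{k-1}$. So it is zero.

\begin{lemma}\label{centre}
\textup{(a)} Distinct central monomials have distinct weights.

\textup{(b)} If $z$ is a central monomial, then every $j\in\supp z$ is frozen.
\end{lemma}

\begin{proof}
(a) It suffices to show that a central monomial $z\ne1$ has nonzero weight. Write $z=ut_k^e$ with $k=\max\supp z$, $u\in T_{k-1}$ and $e\ne0$. As $t_k$ commutes with $z$, it commutes with $u$. So $h_k\cdot u=u$ by \eqref{conj}, and $h_k\cdot z=q_k^ez\ne z$.

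(b) Suppose not. Choose $j\in\supp z$ with $k=s(j)$ finite and minimal. Let $G$ be the group of units $g$ of $T$ with $gR_kg^{-1}=R_k$. Then $y_i\in G$ whenever $s(i)>k$. For $i\le k$ this is (G2). For $i>k$, conjugation by $y_i$ preserves $R_i$ and $T_k$, and $R_i\cap T_k=R_k$ because $R_i$ has a left $R_k$-basis containing $1$.

So $G$ contains $z$, $y_k$, and every $y_i$ with $i\in\supp z\setminus\{j\}$. Hence it contains a nonzero power of $y_j$, and therefore $t_k^e$ for some $e\ne0$. By \eqref{xtd} and \eqref{conj},
\[
(1-q_k^e)\,t_k=t_k^ex_kt_k^{-e}-q_k^ex_k\in R .
\]
Since $\deg_jt_k=-1$, this contradicts Lemma~\ref{denom}(b).
\end{proof}

\section{Proof of Theorem~\ref{A}}\label{mainproof}

A derivation is \emph{homogeneous} if it shifts all weights by the same element of $Q$. Since $R$ is finitely generated, every derivation of $R$ is a finite sum of homogeneous ones.

\begin{proposition}\label{key}
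Let $D$ be a homogeneous derivation of a uniparameter QNA $R$. Then
\[
D=\ad_v+z\theta_\varphi
\]
for some $v\in R$, some central monomial $z$ and some $\varphi\in\Hom(Q,\K)$. If $\varphi\ne0$ and $z\notin R$, then there is a $j$ such that $(j,z)$ is exceptional and $\varphi\in\K\varphi_j$.
\end{proposition}

\begin{proof}
\emph{Step 1: splitting $D$ on $T$.}
The extension of $D$ to $\Fract R$ preserves $T$. Put $\gamma_i(t)=y_i^{-1}ty_i$, and define scalars $\omega_i(m)$ by $\gamma_i(y^m)=\omega_i(m)y^m$. Put
\[
a_i=y_i^{-1}D(y_i)=\sum_m a_{i,m}\,y^m .
\]
The element $(y_iy_j)^{-1}D(y_iy_j)=\gamma_j(a_i)+a_j$ is symmetric in $i$ and $j$, because $y_iy_j$ and $y_jy_i$ are proportional. Hence
\[
(\omega_j(m)-1)\,a_{i,m}=(\omega_i(m)-1)\,a_{j,m}.
\]
For each noncentral $y^m$, choose $j$ with $\omega_j(m)\ne1$ and put $v_m=a_{j,m}/(\omega_j(m)-1)$. Then $a_{i,m}=(\omega_i(m)-1)v_m$ for all $i$. Let $v=\sum v_my^m$, a finite sum over noncentral monomials.

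All the $a_i$ are homogeneous of the same weight. By Lemma~\ref{centre}(a), at most one central monomial $z$ occurs in them; take $z=1$ if none does. Thus, for some scalars $b_i$,
\begin{equation}\label{split}
a_i=(\gamma_i-1)v+b_iz .
\end{equation}
Equivalently, $\theta=D-\ad_v$ satisfies $\theta(y_i)=b_izy_i$ for all $i$.

\medskip
\emph{Step 2: $v\in R$.}
By Lemma~\ref{denom}(a), it suffices to fix $k$ and show that $v\in U_k$. The operators $\gamma_j$ with $j\ne k$ are simultaneously diagonal on $T$. Write $v=\sum_\chi v_\chi$ according to their joint eigenvalues $\chi=(\chi_j)_{j\ne k}$. These operators preserve $U_k$, so $U_k$ contains the joint eigencomponents of each of its elements.

Suppose that $\chi_j\ne1$ for some $j\ne k$. By \eqref{split}, $(\chi_j-1)v_\chi$ is the $\chi$-component of $a_j$, and $a_j\in y_j^{-1}R\subseteq U_k$. Hence $v_\chi\in U_k$.

The remaining component of $v$ consists of noncentral monomials $y^m$ with $\omega_j(m)=1$ for all $j\ne k$. Such a monomial commutes with itself, so
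\begin{equation}\label{self}
\omega_k(m)^{m_k}=\prod_j\omega_j(m)^{m_j}=1,\qquad\text{while}\qquad\omega_k(m)\ne1 .
\end{equation}
As $\omega_k(m)$ is a power of $q$, this forces $m_k=0$. Hence $y^m\in U_k$, and so $v\in U_k$.

\medskip
\emph{Step 3: $\theta=z\theta_\varphi$.}
By Step 2, $\theta(R)\subseteq R$. By \eqref{basis}, there is a $\varphi\in\Hom(Q,\K)$ with $\varphi(\wt x_i)=b_i$ whenever $\delta_i=0$. The derivation $\theta'=\theta-z\theta_\varphi$ of $T$ sends each $y_i$ into $\K zy_i$, and kills $y_i$ when $\delta_i=0$.

Suppose that $\theta'\ne0$, and let $k$ be the least index with $\theta'(y_k)\ne0$. Then $\delta_k\ne0$, and $\theta'$ kills $T_{k-1}$. By \eqref{xtd},
\[
\theta(x_k)-\varphi(\wt x_k)\,zx_k=\theta'(x_k)=\theta'(t_k)\in\K^*zt_k .
\]
By Lemma~\ref{centre}(b), $\deg_{p(k)}z=0$. So the left side lies in $U_{p(k)}$, while the exponent of $y_{p(k)}$ in $zt_k$ is $-1$. This contradicts Lemma~\ref{denom}(b).

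\medskip
\emph{Step 4: the case $\varphi\ne0$ and $z\notin R$.}
Choose $j$ with $\deg_jz<0$. Let $i$ be any index with $\varphi(\wt x_i)\ne0$; there is at least one. Then $zx_i\in\K\,\theta(x_i)\subseteq R$, so
\[
y_j^{-1}x_i=(y_j^{-1}z^{-1})(zx_i)\in U_j .
\]
Clearly $y_j^{-1}x_i\in U_k$ for $k\ne j$ as well. Hence $x_i\in y_jR$ by Lemma~\ref{denom}(a), and so $x_i$ is a scalar multiple of $y_j$. By \eqref{y}, this means that $i=j$, $\delta_j=0$ and $x_j=y_j$. Thus (E2) holds, and $\varphi\in\K\varphi_j$. Finally, $zy_j\in R$ gives (E1) by Lemma~\ref{denom}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
\emph{Existence.} If $z\in R$ or $\varphi=0$, then $z\theta_\varphi=\theta_\eta$ with $\eta=z\varphi\in\Hom(Q,Z(R))$. By Proposition~\ref{key}, it therefore suffices to rule out an exceptional pair $(j,z)$. Up to a scalar, $z=\prod_iz_i^{e_i}$. Some $e_i$ is negative by (H1), and then $\pi_i=j$ by (H2). If $|\supp z_i|\ge2$, then (H3) gives $z$ a second negative exponent, contrary to (E1). Otherwise $z_i=y_j=x_j$, so $x_j$ is central, contrary to assumption.

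\emph{Uniqueness.} Suppose that $\ad_v=\theta_\eta$ with $v\in T$ and $\eta\in\Hom(Q,Z(T))$. Evaluating at $y_i$ gives $(\gamma_i-1)v=\eta(\wt y_i)$. No central monomial occurs on the left, and only central monomials occur on the right. So both sides vanish, and $\eta=0$ by \eqref{basis}.

Hence $\HH^1(R)\cong\Hom(Q,Z(R))\cong Z(R)^n$ as $Z(R)$-modules.
\end{proof}

\section{Removing the hypotheses}

\begin{proof}[Proof of Theorem~\ref{B}]
The uniparameter assumption was used only in the line after \eqref{self}, where all we needed was $m_k\ge0$. For a general QNA, suppose that $m_k<0$ at that point. By \eqref{self}, $(y^m)^{m_k}$ is central, so $k$ is frozen by Lemma~\ref{centre}(b). The formula $x_l=y_{p(l)}^{-1}(y_l+c_l)$ then shows, by induction on $l$, that no negative power of $y_k$ occurs in any element of $R$. But $y^m$ occurs in $a_k$ by \eqref{split}, and $y_ka_k=D(y_k)\in R$. So $m_k=-1$, which contradicts \eqref{self}.

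Thus Proposition~\ref{key} holds for every QNA, and the three summands span $\Der R$. The uniqueness argument above also applies to every QNA. It reduces directness of the sum to a statement in
\[
\Hom(Q,Z(T))=\bigoplus_z z\Hom(Q,\K),
\]
where $z$ runs over the central monomials. Since $Z(R)$ is graded, Lemma~\ref{centre}(a) shows that it is spanned by the $z$ that lie in $R$. In an exceptional pair $(j,z)$, the monomial $z$ lies outside $R$ and determines $j$. So the sum is direct.
\end{proof}

\begin{corollary}\label{weights}
Let $R$ be a QNA of rank $n$ in which each $\wt x_j$ is an integer combination of the $\wt x_i$ with $i\ne j$. Then the conclusions of Theorem~\ref{A} hold for $R$.
\end{corollary}

\begin{proof}
Condition (E2) fails for every $j$.
\end{proof}

In the following examples $q$ is not a root of unity.

\paragraph{Quantized enveloping algebras.}
Let $\mathfrak g$ be simple of rank $n\ge2$. The algebra $U_q^+(\mathfrak g)$ is a QNA whose generators are Lusztig's root vectors, one for each positive root \cite[Chapter 9]{GY3}. They include the Chevalley generators $E_i$, which generate the algebra and can be rescaled independently. So $Q$ is the root lattice. A nonsimple positive root is a sum of simple roots. A simple root $\alpha$ equals $(\alpha+\beta)-\beta$, where $\beta$ is a neighbour of $\alpha$ in the Dynkin diagram. By Corollary~\ref{weights}, $\HH^1(U_q^+(\mathfrak g))$ is free over the centre on the classes of the derivations $D_1,\dots,D_n$ given by $D_i(E_i)=E_i$ and $D_i(E_j)=0$ for $j\ne i$. This is \cite[Theorem 6.2]{LLO}.

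\paragraph{Quantum matrices.}
For $a,b\ge2$, the algebra $\mathcal O_q(M_{a\times b})$ is a QNA of rank $a+b-1$. For $i<k$ and $j<l$, the relation $X_{ij}X_{kl}-X_{kl}X_{ij}=(q-q^{-1})X_{il}X_{kj}$ gives
\[
\wt X_{ij}+\wt X_{kl}=\wt X_{il}+\wt X_{kj}.
\]
Every generator occurs in such a relation. By Corollary~\ref{weights}, $\HH^1$ is free of rank $a+b-1$ over the centre. For $a=b$ this is due to Launois and Lenagan \cite{LL}. For related results in the rectangular case, see the appendix of \cite{LL2}.

\paragraph{Exceptional pairs.}
For $\K[x]$, the only exceptional pair is $(1,x^{-1})$, and it gives $d/dx$. For the quantum affine $3$-space with $x_jx_i=qx_ix_j$ ($i<j$), the only exceptional pair is $(2,\,x_1x_2^{-1}x_3)$. It gives the extra derivation $x_2\mapsto x_1x_3$ found in \cite{AC}. These are the examples used in \cite{LLO} to show that the assumption on central generators and Hypothesis $(\star)$ cannot simply be omitted from Theorem~\ref{A}.

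\begin{thebibliography}{99}

\bibitem{AC} J. Alev and M. Chamarie, \emph{D\'erivations et automorphismes de quelques alg\`ebres quantiques}, Comm. Algebra 20 (1992), 1787--1802.

\bibitem{BL} L. Ben Yakoub and A. Louly, \emph{D\'erivations de l'alg\`ebre $U_q^+(B_2)$}, Beitr\"age Algebra Geom. 50 (2009), 301--308.

\bibitem{GY1} K. R. Goodearl and M. T. Yakimov, \emph{From quantum Ore extensions to quantum tori via noncommutative UFDs}, Adv. Math. 300 (2016), 672--716; arXiv:1208.6267.

\bibitem{GY2} K. R. Goodearl and M. T. Yakimov, \emph{Unipotent and Nakayama automorphisms of quantum nilpotent algebras}, arXiv:1311.0278.

\bibitem{GY3} K. R. Goodearl and M. T. Yakimov, \emph{Quantum cluster algebra structures on quantum nilpotent algebras}, Mem. Amer. Math. Soc. 247 (2017), no. 1169; arXiv:1309.7869.

\bibitem{LL} S. Launois and T. H. Lenagan, \emph{The first Hochschild cohomology group of quantum matrices and the quantum special linear group}, J. Noncommut. Geom. 1 (2007), 281--309; arXiv:math/0608679.

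\bibitem{LL2} S. Launois and T. H. Lenagan, \emph{Derivations and the first Hochschild cohomology group of the quantum grassmannian}, arXiv:2401.10159.

\bibitem{LLo} S. Launois and S. A. Lopes, \emph{Automorphisms and derivations of $U_q(\mathfrak{sl}_4^+)$}, J. Pure Appl. Algebra 211 (2007), 249--264.

\bibitem{LLO} S. Launois, S. A. Lopes and I. Oppong, \emph{Derivations and Hochschild cohomology of quantum nilpotent algebras}, arXiv:2505.06205 (2025).

\bibitem{LLO2} S. Launois, S. A. Lopes and I. Oppong, \emph{Poisson derivations and cohomology of Poisson nilpotent algebras}, arXiv:2607.10782 (2026).

\bibitem{OP} J. M. Osborn and D. S. Passman, \emph{Derivations of skew polynomial rings}, J. Algebra 176 (1995), 417--448.

\end{thebibliography}

\end{document}
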